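\documentclass[11pt]{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\def\eps{\epsilon}
\def\cube{{\{0,1\}^n}}

\begin{document}

\title{A Short Proof of the Law of Large Numbers\\ for Weighted Majority}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Suppose that voters, not necessarily independent, each favor the first of two
candidates with probability at least $p>1/2$. H\"aggstr\"om, Kalai and Mossel
proved that if every voter has a small effect on the outcome, then a weighted
majority rule elects that candidate with high probability, and that no other
monotone anti-symmetric rule has this property. We give a short proof of their
theorem from first principles. For the first assertion we condition on the
wrong candidate winning and find a single voter with a large effect. For the
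second we fit weights to the rule by least squares. The errors of the best
fit, once normalized, form a distribution on which the rule fails. No linear
programming duality or separation theorem is used.
\end{abstract}

\section{Introduction}

In a long run of tosses of a coin that favors heads, heads will very probably
outnumber tails. Read as a statement about elections, this is Condorcet's Jury
Theorem: a large electorate of independent voters, each right with probability
$p>1/2$, is very likely to be right by majority. Independence cannot simply be
dropped, since a population that copies one of its members is no wiser than
that member. H\"aggstr\"om, Kalai and Mossel \cite{HKM} showed that it can be
replaced by the assumption that no single vote says much about the outcome,
and they determined the voting rules for which this is so. The purpose of this
note is to give a simpler proof of their theorem.

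A voting rule is a function $f:\cube\to\{0,1\}$. Throughout, $f$ is
\begin{itemize}
\item \emph{monotone}: $f(x)\ge f(y)$ whenever $x_i\ge y_i$ for all $i$, and
\item \emph{anti-symmetric}: $f(1-x_1,\dots,1-x_n)=1-f(x_1,\dots,x_n)$.
\end{itemize}
In particular $f(0,\dots,0)=0$. The votes $X=(X_1,\dots,X_n)$ are drawn from an
arbitrary probability measure $\mu$ on $\cube$, and $\mu[\,\cdot\,]$ denotes
both probability and expectation. The \emph{effect} of voter $k$, defined when
$0<\mu[X_k=1]<1$, is
\[
e_k^\mu(f)=\mu[f\mid X_k=1]-\mu[f\mid X_k=0].
\]

Let $\Delta$ be the simplex of vectors $w\in\mathbb{R}^n$ with non-negative
entries summing to $1$, and write $w\cdot x=\sum_i w_ix_i$. We call $f$ a
\emph{weighted majority} function with weights $w\in\Delta$ if $f(x)=1$ when
$w\cdot x>1/2$ and $f(x)=0$ when $w\cdot x<1/2$. As in \cite{HKM}, ties may be
broken in any way that keeps $f$ monotone and anti-symmetric. By anti-symmetry
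each of the two requirements implies the other, so $f$ is a weighted majority
function with weights $w$ if and only if
\begin{equation}\label{eq:wm}
w\cdot x\le \tfrac12\qquad\mbox{for all $x$ with $f(x)=0$.}
\end{equation}
\emph{Simple majority} is the case $w=(1/n,\dots,1/n)$. Finally, $f$ is
\emph{invariant under a transitive group} if the permutations of the voters
that leave $f$ unchanged can take any voter to any other.

\begin{theorem}[H\"aggstr\"om, Kalai and Mossel \cite{HKM}]\label{t:main}
$\mbox{ }$
\begin{description}
\item{\rm(a)} Given $p>1/2$ and $\eps>0$, put $\delta=(4p-2)\eps$. If $f$ is a
weighted majority function, and $\mu$ satisfies $\mu[X_k=1]\ge p$ and
$e_k^\mu(f)\le\delta$ for all $k$, then $\mu[f]\ge1-\eps$.
\item{\rm(b)} If $f$ is not a weighted majority function, then some
probability measure $\mu$ has $\mu[f]=0$, while $\mu[X_k=1]>1/2$ and
$e_k^\mu(f)=0$ for all $k$.
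\item{\rm(c)} The conclusion of {\rm(b)} holds if $f$ is invariant under a
transitive group and is not a simple majority function.
\end{description}
\end{theorem}

\noindent{\bf Remark.}
For odd $n$ there is just one simple majority function. For even $n$ the term
is not defined in \cite{HKM}, but the proof of (c) given there takes it, as we
do, to allow ties to be broken in any admissible way. Part (c) would be false
otherwise; see Section~\ref{s:ex}.

\medskip
In \cite{HKM}, part (a) is proved by estimating a weighted sum of covariances
in two ways, and again by solving a linear program. Part (b) is proved by
applying linear programming duality to the fractional cover number $\tau^*$ of
a hypergraph. The cases $\tau^*<2$, $\tau^*=2$ and $\tau^*>2$ are treated
separately, the last by perturbing the weights. Neeman \cite{N} extended the
theorem to more than two candidates. He follows the covariance argument for
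(a), and for (b) he applies strong duality to a different pair of linear
programs. The theorem is also presented in Mossel's survey
\cite[Section 5.5]{M}. In the theory of simple games, rules with arbitrary
tie-breaking are called roughly weighted, and Gvozdeva and Slinko \cite{GS}
give a related characterization of them by certificates.

Our proof of (a) starts from (\ref{eq:wm}), as the earlier ones do, but it
singles out one voter and reads the bound off the definition of that voter's
effect. For (b) and (c) we write down one formula for the measure. In (c) it is
verified by the symmetry argument of \cite{HKM}. In (b) it is verified by
differentiating a sum of squares at its minimum. The strict inequality
$\mu[X_k=1]>1/2$ comes directly out of this step, so there are no cases to
distinguish. The use of least squares in place of duality is an old idea. A sum
of squared positive parts drives the proof of the minimax theorem by Brown and
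von Neumann \cite{BN}, and Dax \cite{D} obtains Farkas' lemma from the residual
of a least squares problem. Minimum-norm points have also been applied to
simple games, for a different question, by Pashkovich \cite{P}. We borrow the
idea, but use no result from any of these papers.

Section~\ref{s:p} contains the whole proof. Section~\ref{s:ex} gives the
example promised in the remark, and Section~\ref{s:sharp} shows that the
estimate obtained in the proof of (a) is the best possible.

\section{Proof of Theorem \ref{t:main}}\label{s:p}

\subsection{Part (a) of the theorem}

Since $p(1-p)\le1/4$, the following lemma shows that either $\mu[f=0]=0$ or
some effect is at least $(4p-2)\,\mu[f=0]$. This is part (a).

\begin{lemma}\label{l:a}
Let $f$ be a weighted majority function, and suppose that
$\mu[X_i=1]\ge p>1/2$ for all $i$ and that $\alpha=\mu[f=0]>0$. Then
$\alpha\le2(1-p)$, and some voter $k$ has
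\[
e_k^\mu(f)\ge\alpha\,\frac{p-1/2}{p(1-p)}.
\]
\end{lemma}

\begin{proof}
By (\ref{eq:wm}) we have $\mu[w\cdot X\mid f=0]\le1/2$, so some voter $k$ has
$\mu[X_k\mid f=0]\le1/2$. That is,
\[
\mu[f=0,\,X_k=1]\;\le\;\alpha/2\;\le\;\mu[f=0,\,X_k=0].
\]
In particular $0<\alpha/2\le\mu[X_k=0]\le1-p$. So the effect of $k$ is defined,
and
\[
e_k^\mu(f)=\mu[f=0\mid X_k=0]-\mu[f=0\mid X_k=1]
\ge\frac{\alpha/2}{1-p}-\frac{\alpha/2}{p}
=\alpha\,\frac{p-1/2}{p(1-p)}.\qedhere
\]
\end{proof}

\subsection{Parts (b) and (c) of the theorem}

Write $s_+=\max(s,0)$. If $w\in\Delta$ violates (\ref{eq:wm}), give each $x$
with $f(x)=0$ a probability proportional to the size of the violation at $x$:
\[
\nu(x)=\frac1Z\,\bigl(w\cdot x-\tfrac12\bigr)_+\quad\mbox{if }f(x)=0,
\qquad \nu(x)=0\quad\mbox{if }f(x)=1,
\]
where $Z>0$ is the normalizing constant. On the support of $\nu$ we have $f=0$
and $w\cdot x>1/2$. We will choose $w$ so that the first inequality in
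\begin{equation}\label{eq:goal}
\nu[X_k]\;\ge\;\nu[w\cdot X]\;>\;\tfrac12
\end{equation}
holds for every $k$; the second is automatic.

For (c), take $w=(1/n,\dots,1/n)$, which violates (\ref{eq:wm}) by hypothesis.
Then $\nu$ is invariant under the transitive group, so the numbers $\nu[X_k]$
all equal their average $\nu[w\cdot X]$.

For (b), take a point $w$ of the compact set $\Delta$ that minimizes the
continuous function
\[
\Phi(w)=\sum_{x:\,f(x)=0}\bigl(w\cdot x-\tfrac12\bigr)_+^2 .
\]
Like every point of $\Delta$, it violates (\ref{eq:wm}) by hypothesis. Fix $k$,
and let $w_t\in\Delta$ be obtained by handing a fraction $t\in[0,1]$ of
everyone's weight to voter $k$, so that $w_t\cdot x=(1-t)\,w\cdot x+tx_k$.
This cannot decrease $\Phi$. As $s_+^2$ has derivative $2s_+$ at every real $s$,
\[
0\le\frac{d}{dt}\Phi(w_t)\Big|_{t=0^+}
=2\sum_{x:\,f(x)=0}\bigl(w\cdot x-\tfrac12\bigr)_+(x_k-w\cdot x)
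=2Z\,\nu[X_k-w\cdot X],
\]
which gives (\ref{eq:goal}).

In both parts, let $\mu$ be the mixture of $\nu$ with a sufficiently small
positive mass at $(0,\dots,0)$. Then $\mu[f]=0$ and $1/2<\mu[X_k=1]<1$ for all
$k$, so every effect is defined and equals $0$. \hfill$\square$

\section{An example with ties}\label{s:ex}

We show that in part (c) the rules that use equal weights and break ties must
be excluded when $n$ is even. Take six voters in three cyclically ordered pairs
$\{1,2\}$, $\{3,4\}$, $\{5,6\}$, and let $g$ follow the majority whenever there
is no tie. In a tie, either all three pairs are split or exactly one is. In the
first case put $g(x)=x_1+x_3+x_5 \bmod 2$. In the second, let $g(x)$ be the
common vote of the pair that follows the split one.

The function $g$ is monotone, because comparable vectors that are distinct have
different numbers of ones. Reversing all the votes reverses the outcome in each
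case, so $g$ is anti-symmetric. It is also invariant under the permutations
$(1\,3\,5)(2\,4\,6)$ and $(1\,2)(3\,4)$, which generate a transitive group.
Yet $\mu[g]=0$ forces $\sum_k\mu[X_k]\le3$, so the conclusion of (c) fails
for $g$.

\section{The sharp bound}\label{s:sharp}

Let $1/2<p<1$ and $\delta\ge0$. If $f$ is a weighted majority function, and
$\mu[X_k=1]\ge p$ and $e_k^\mu(f)\le\delta$ for all $k$, then Lemma~\ref{l:a}
gives
\begin{equation}\label{eq:sharp}
\mu[f=0]\le\min\left\{2(1-p),\ \frac{\delta\,p(1-p)}{p-1/2}\right\}.
\end{equation}
This is the bound that \cite{HKM} obtains by linear programming, specialized
to the setting of Theorem~\ref{t:main}. (The lemmas there also allow other
thresholds and hypotheses averaged over the voters. These are not part of the
theorem, and we do not treat them.)

The function $g$ of Section~\ref{s:ex} attains (\ref{eq:sharp}) for all $p$ and
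$\delta$. For $b=0,1$ let $U_b$ be the uniform measure on the ties with $g=b$.
By transitivity, $U_b[X_k]=1/2$ for all $k$. Let $\alpha$ be the right-hand
side of (\ref{eq:sharp}), and let $\mu$ be the mixture of $U_0$, $U_1$ and the
point mass at $(1,\dots,1)$ with coefficients $\alpha$, $2(1-p)-\alpha$ and
$2p-1$. Then $\mu[g=0]=\alpha$, and for every $k$ we have $\mu[X_k=1]=p$ and
\[
e_k^\mu(g)=\frac{\alpha/2}{1-p}-\frac{\alpha/2}{p}\le\delta .
\]

\end{document}
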